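\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\frM}{\mathfrak{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\sel}{\mathrm{sel}}
\newcommand{\fin}{\nolinebreak\hspace{\stretch{1}}$\lhd$}

\begin{document}

\title{\textbf{A short proof of Austin's theorem on three isotropy factors}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Austin proved that the invariant factors of three commuting probability-preserving transformations are relatively independent over certain two-sided compact group extensions, and used the same analysis to describe characteristic factors for double nonconventional averages. We give a short, self-contained proof of both theorems, with no ergodicity assumption. We first construct compact-group-valued functions satisfying $g_{12}g_{23}g_{31}=1$, each invariant under one of the transformations. A single reduction then makes them Haar distributed on a common family of subgroups. The argument also determines the joint distribution of the three extensions.
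\end{abstract}

\tableofcontents
\parskip 6pt

\section{Introduction}

Let $T_1,T_2,T_3$ be commuting invertible probability-preserving transformations of a standard Borel probability space $(X,\mu)$. The $\sigma$-algebra $\I_i$ of $T_i$-invariant sets is the \textbf{isotropy factor} of $T_i$. Any two isotropy factors are relatively independent over their intersection. This paper concerns the joint distribution of all three.

Throughout, $(i,j,k)$ denotes a permutation of $(1,2,3)$, and
\begin{gather*}
\A_i:=\I_j\cap\I_k,\qquad \W_i:=\A_j\vee\A_k,\qquad \V_i:=\I_i\cap(\I_j\vee\I_k),\\
\Z:=\I_1\cap\I_2\cap\I_3,\qquad \W:=\A_1\vee\A_2\vee\A_3.
\end{gather*}
Thus $\W_i\subseteq\V_i\subseteq\I_i$. We write $A_i$, $W_i$, $V_i$ for the corresponding factor spaces. The factor $\W_i$ is the part of $\I_i$ that is visibly shared with the other two isotropy factors. The main theorem of Austin's paper~\cite{Aus10} says that one compact group extension of $\W_i$ accounts for all further dependence. Since the action need not be ergodic, the group may vary measurably with the ergodic component. The terminology for such `group data' is recalled in Section~\ref{sec:back}.

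\begin{thm}[Three isotropy factors; {\cite[Theorem 1.1]{Aus10}}]\label{thm:main}
The following hold.
\begin{itemize}
\item The factors $\I_1,\I_2,\I_3$ are relatively independent over $\V_1,\V_2,\V_3$. That is, for $f_i\in L^\infty(\I_i)$,
\[\int f_1f_2f_3\dd\mu=\int\E(f_1|\V_1)\,\E(f_2|\V_2)\,\E(f_3|\V_3)\dd\mu.\]
\item For each $(i,j,k)$ there are compact metrizable group data $G_{i,\bullet}$ on $W_i$, invariant under the whole action, a $T_k$-invariant cocycle $\tau_{ij}:W_i\to G_{i,\bullet}$ and a $T_j$-invariant cocycle $\tau_{ik}:W_i\to G_{i,\bullet}$, such that the extension $V_i\to W_i$ is isomorphic to $W_i\ltimes G_{i,\bullet}\to W_i$ with
\[T_j(w,g)=(T_jw,\tau_{ij}(w)g),\qquad T_k(w,g)=(T_kw,g\tau_{ik}(w)).\]
\end{itemize}
\end{thm}

Austin's second theorem concerns two commuting transformations and the averages
\begin{equation}\label{eq:ave}
\frac1N\sum_{n=1}^N(f_1\circ T_1^n)(f_2\circ T_2^n),\qquad f_1,f_2\in L^\infty(\mu),
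\end{equation}
whose norm convergence is due to Conze and Lesigne~\cite{CL84}. A pair of factors $\Y_1,\Y_2$ is \textbf{characteristic} if replacing each $f_i$ by $\E(f_i|\Y_i)$ always changes~\eqref{eq:ave} by a sequence tending to $0$ in $L^2(\mu)$.

\begin{thm}[Double averages; {\cite[Theorem 1.2]{Aus10}}]\label{thm:char}
Let $T_1,T_2$ commute, let $\C$ be the isotropy factor of $T_1T_2^{-1}$, and let $W_i'$ be the factor space of $\I_i\vee\C$. There are a characteristic pair $\Y_i\supseteq\I_i\vee\C$, compact group data $G_\bullet$ invariant under $T_1$ and $T_2$, and
\begin{itemize}
\item a $G_\bullet$-valued cocycle $\sigma$ on the factor $\C$, ergodic for $T_1$,
\item for $i=1,2$, a $G_\bullet$-valued right cocycle $\tau_i$ on the factor $\I_{3-i}$, ergodic for $T_i$,
\end{itemize}
such that, as an extension of $W_i'$, the factor $\Y_i$ is isomorphic to $W_i'\ltimes G_\bullet$ with
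\[T_i(w,g)=(T_iw,\sigma(w)g),\qquad T_{3-i}(w,g)=(T_{3-i}w,\sigma(w)g\tau_{3-i}(w)).\]
\end{thm}

The proofs in~\cite{Aus10} rest on three general theories, each developed there over a non-ergodic base: that of Mackey~\cite{Mac66}, that of Furstenberg and Zimmer~\cite{Fur77,Zim76}, and Mentzen's description of automorphisms~\cite{Men91}. Two isometric extensions are first coordinatized separately by homogeneous spaces. The Mackey group of their joining is then analyzed, and a sequence of changes of coordinates removes its slices, the fibre automorphisms and the point stabilizers. The general representation theorems have since been reproved and extended by Jamneshan and Tao~\cite{JT}, Jamneshan~\cite{Jam}, and Edeko, Jamneshan and Kreidler~\cite{EJK}. We are not aware of another proof of Theorem~\ref{thm:main}.

Our proof neither uses nor reproves those general theorems. It needs the mean ergodic theorem, the spectral theorem, conditional distributions, and a Borel choice of a point from each compact set. The simplification comes from choosing coordinates for all three factors together, with values in one group, so that no homogeneous spaces occur and no fibres have to be matched afterwards. This gives the following symmetric statement, from which both theorems above are read off.

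\begin{thm}[Symmetric form]\label{thm:sym}
There are $\Z$-measurable compact metrizable group data $G_\bullet$, sections $g_{ij}=g_{ji}^{-1}$ of $G_\bullet$, and $\A_i$-measurable sections $\sigma_i$ of $G_\bullet$ such that:
\begin{enumerate}
\item[(1)] $g_{ij}g_{jk}=g_{ik}$, and
\[g_{ij}\circ T_i=\sigma_ig_{ij},\qquad g_{ij}\circ T_j=g_{ij}\sigma_j^{-1},\qquad g_{ij}\circ T_k=g_{ij};\]
\item[(2)] $\V_k$ is generated by $\W_k$ and $g_{ij}$;
\item[(3)] given $\W$, the law of $(g_{31},g_{32})$ is Haar measure on $G_\bullet\times G_\bullet$;
\item[(4)] $\sigma_i$ is an ergodic cocycle for $T_i$ on $A_i$.
\end{enumerate}
\end{thm}

The factors $\A_i$ are relatively independent over $\Z$ (Lemma~\ref{lem:ind}). So Theorem~\ref{thm:sym} also determines the joint distribution of $\V_1,\V_2,\V_3$, a question left aside in~\cite[Section 7.1]{Aus10}.

\noindent\textbf{Example}\quad Take three ergodic skew products $A_i\times G$ with the same compact group $G$ and with cocycles $\sigma_i$. Let $T_i$ act on the $i$th term of their direct product, and pass to the quotient by the diagonal right action of $G$. If $h_i$ is the $i$th group coordinate, the functions $g_{ij}=h_ih_j^{-1}$ descend to the quotient and satisfy (1). When $\Z$ is trivial, Theorem~\ref{thm:sym} says that $\V_1\vee\V_2\vee\V_3$ always has this form. \fin

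Several ingredients are borrowed. Lemma~\ref{lem:ind} and the passage from three transformations to double averages follow~\cite[Section 7]{Aus10}, where a common group and cocycle for two of the extensions also appear, at the end of the analysis. Lemma~\ref{lem:spec} is a version of the relative Hilbert--Schmidt argument of Furstenberg~\cite{Fur77} and Zimmer~\cite{Zim76}; finite-rank modules are used for these averages in~\cite{CL84}, and Rudolph~\cite{Rud95} carried out a related analysis of product systems. Reducing a cocycle to the stabilizer of an equivariant map is the idea of Zimmer's cocycle reduction lemma~\cite[Chapter 5]{Zim84}; see~\cite{FMW04} for cocycles over non-ergodic actions. What we add is the construction of the functions $g_{ij}$ directly from the spectral data, and their simultaneous normalization.

Section~\ref{sec:back} collects preliminaries. Section~\ref{sec:tri} shows how to normalize any solution of the equations in (1), and Section~\ref{sec:con} constructs a solution satisfying (2). The three theorems are deduced in Section~\ref{sec:app}.

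\section{Background and notation}\label{sec:back}

\subsection{Factors and relative independence}

All statements are modulo null sets, and function spaces are real. A \textbf{factor} is a $\sigma$-subalgebra preserved by the whole action. For a measurable map $f$ from $X$ to a standard Borel space we write $T_if:=f\circ T_i$, and $\F\vee f$ for the $\sigma$-algebra generated by $\F$ and $f$. We put $\E_i:=\E(\,\cdot\,|\I_i)$. Note that a map is $\A_i$-measurable exactly when it is invariant under $T_j$ and $T_k$.

\begin{lem}\label{lem:ind}
\begin{enumerate}
\item[(1)] If $h\in L^1(\I_j)$ then $\E_ih=\E(h|\A_k)$. Thus $\I_i$ and $\I_j$ are relatively independent over $\A_k$.
\item[(2)] $\I_1,\I_2,\I_3$ are relatively independent over $\V_1,\V_2,\V_3$.
\item[(3)] $\A_1,\A_2,\A_3$ are relatively independent over $\Z$.
\end{enumerate}
\end{lem}

\noindent\textbf{Proof}\quad By the mean ergodic theorem, $\E_i$ maps $L^1(\F)$ into $L^1(\F\cap\I_i)$ for every factor $\F$. Taking $\F=\I_j$ gives (1). Taking $\F=\I_j\vee\I_k$ shows that $\E_i(f_jf_k)$ is $\V_i$-measurable when $f_j\in L^\infty(\I_j)$ and $f_k\in L^\infty(\I_k)$. Hence, for $f_i\in L^\infty(\I_i)$,
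\[\int f_if_jf_k\dd\mu=\int f_i\,\E_i(f_jf_k)\dd\mu=\int\E(f_i|\V_i)f_jf_k\dd\mu.\]
Applying this for $i=1,2,3$ in turn gives (2). For (3), let $a_i\in L^\infty(\A_i)$. Since $a_ja_k$ is $T_i$-invariant, we may replace $a_i$ in $\int a_1a_2a_3\dd\mu$ by $\E_ia_i=\E(a_i|\Z)$, again for each $i$ in turn. \qed

We also use a standard property of conditional independence: if $\F_1$ and $\F_2$ are relatively independent over $\F_0$, and $\D_1\subseteq\F_1$, $\D_2\subseteq\F_2$, then they are relatively independent over $\F_0\vee\D_1\vee\D_2$.

\subsection{Group data}

We use the definitions of~\cite{Aus10}. Let $U$ be a compact metrizable group, and give its space of closed subgroups the Borel structure of the Vietoris topology. \textbf{Group data} on a probability space $(W,\nu)$ are a measurable map $w\mapsto G_w$ into this space. A \textbf{section} of $G_\bullet$ is a measurable map $g:W\to U$ with $g(w)\in G_w$. The space $W\ltimes G_\bullet=\{(w,g):g\in G_w\}$ carries the measure $\int\delta_w\otimes m_{G_w}\dd\nu(w)$, where $m_{G_w}$ is Haar probability measure.

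If $S$ preserves $\nu$ and $G_\bullet$ is $S$-invariant, a section $\sigma$ defines the skew product $(w,g)\mapsto(Sw,\sigma(w)g)$. We then call $\sigma$ a \textbf{cocycle}, and call it \textbf{ergodic} if every invariant function of the skew product depends on $w$ alone. For a \textbf{right cocycle} $\tau$ we use $(w,g)\mapsto(Sw,g\tau(w))$ instead. Inverting $g$ shows that $\sigma$ is ergodic if and only if $\sigma^{-1}$ is ergodic as a right cocycle.

Suppose that $G_\bullet$ is defined on $X$ and is $\F$-measurable. A section $g$ is \textbf{Haar over $\F$} if its conditional law given $\F$ is $m_{G_\bullet}$. In that case, if $\alpha:X\to W$ generates $\F$, then $(\alpha,g)$ identifies $\F\vee g$ with the probability space $W\ltimes G_\bullet$.

\subsection{Measurable choices}

For each compact metrizable space there is a Borel map $\sel$ that chooses a point from each nonempty closed subset~\cite[Theorem 12.13]{Kec95}. The following consequence is standard.

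\begin{lem}\label{lem:orb}
Let $U$ act continuously on a compact metrizable space $M$. Then $m\mapsto\mathrm{Stab}(m)$ is Borel, and there is a Borel map $c:M\to U$ such that $c(m)m$ depends only on the orbit $Um$.
\end{lem}

\noindent\textbf{Proof}\quad For $m,m'$ in the same orbit let $C(m,m'):=\{u\in U:um=m'\}$. For every closed $F\subseteq U$, the pairs for which $C(m,m')$ meets $F$ form a closed set. So $C$ is Borel, and hence so is $\mathrm{Stab}(m)=C(m,m)$. The map $m\mapsto Um$ is continuous, so we may take $c(m):=\sel\, C(m,\sel(Um))$. \qed

\section{Triangles and their Mackey groups}\label{sec:tri}

\begin{dfn}[Triangles]
A \textbf{triangle} in a compact metrizable group $U$ is a family of measurable maps $g_{ij}:X\to U$, $i\ne j$, such that
\[g_{ji}=g_{ij}^{-1},\qquad g_{ij}g_{jk}=g_{ik},\qquad T_kg_{ij}=g_{ij}.\]
\end{dfn}

Each $g_{ij}$ is $\V_k$-measurable, because it is $T_k$-invariant and equals $g_{ik}g_{kj}$. We call the triangle \textbf{generating} if $\V_k=\W_k\vee g_{ij}$ for every $(i,j,k)$.

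Every triangle comes with cocycles. Since $g_{ik}=g_{ij}g_{jk}$ and $g_{jk}$ is $T_i$-invariant,
\[\sigma_i:=(T_ig_{ij})g_{ij}^{-1}=(T_ig_{ik})g_{ik}^{-1}.\]
The first expression is $T_k$-invariant and the second is $T_j$-invariant. So $\sigma_i$ is $\A_i$-measurable, and
\begin{equation}\label{eq:coc}
T_ig_{ij}=\sigma_ig_{ij},\qquad T_jg_{ij}=g_{ij}\sigma_j^{-1}.
\end{equation}

If $b_i:X\to U$ is $\A_i$-measurable for each $i$, then the maps $b_ig_{ij}b_j^{-1}$ form another triangle, which we call \textbf{cohomologous} to the first. As $b_i$ and $b_j$ are $\W_k$-measurable, this operation preserves the property of being generating.

\begin{prop}[Mackey reduction for triangles]\label{prop:mac}
Every triangle is cohomologous to a triangle $(g_{ij})$ for which there are $\Z$-measurable group data $G_\bullet$ with these properties: all $g_{ij}$ and $\sigma_i$ are sections of $G_\bullet$; given $\W$, the law of $(g_{31},g_{32})$ is Haar measure on $G_\bullet\times G_\bullet$; and each $\sigma_i$ is ergodic for $T_i$ on $A_i$.
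\end{prop}

\noindent\textbf{Proof}\quad We choose $b_3$ first and then $b_1,b_2$, keeping the same notation after each change.

\textbf{Step 1: the group.}\quad Let $\xi:X\to[0,1]$ generate $\I_3$. Let $M$ be the compact space of probability measures on $[0,1]\times U$, with $U$ acting by left translation in the second coordinate. Let $\Phi:X\to M$ be the conditional law of $(\xi,g_{31})$ given $\A_3$. Since $T_3$ preserves $\mu$ and $\A_3$, the map $T_3\Phi$ is the conditional law of $(T_3\xi,T_3g_{31})=(\xi,\sigma_3g_{31})$. As $\sigma_3$ is $\A_3$-measurable, this says that
\begin{equation}\label{eq:Phi}
T_3\Phi=\sigma_3\Phi.
\end{equation}
In particular the orbit $U\Phi$ is $T_3$-invariant.

Change the triangle by $b_3:=c(\Phi)$, with $c$ as in Lemma~\ref{lem:orb}. This replaces $\Phi$ by $c(\Phi)\Phi$, which depends only on the orbit. So the new $\Phi$ is $T_3$-invariant as well as $\A_3$-measurable, and is therefore $\Z$-measurable. Put
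\[G_x:=\mathrm{Stab}(\Phi(x)).\]
Equation~\eqref{eq:Phi}, applied to the new triangle, shows that $\sigma_3$ is a section of $G_\bullet$.

Let $\F:=\A_3\vee\I_3$. The conditional law of $g_{31}$ given $\F$ is obtained by disintegrating $\Phi(x)$ over its first coordinate. Since $\Phi(x)$ is $G_x$-invariant, uniqueness of disintegration gives:
\begin{equation}\label{eq:inv}
\text{the conditional law of $g_{31}$ given $\F$ is left $G_\bullet$-invariant.}
\end{equation}

\textbf{Step 2: moving the triangle into the group.}\quad The coset $G_\bullet g_{31}$ is $T_2$-invariant. It is also $T_3$-invariant, because $T_3g_{31}=\sigma_3g_{31}$ and $\sigma_3\in G_\bullet$. So $b_1:=\sel(G_\bullet g_{31})$ is $\A_1$-measurable. Likewise $b_2:=\sel(G_\bullet g_{32})$ is $\A_2$-measurable. After changing the triangle by $b_1$ and $b_2$, both $g_{31}$ and $g_{32}$ are sections of $G_\bullet$. Hence so are all $g_{ij}$ and all $\sigma_i$. Property~\eqref{eq:inv} survives, since $g_{31}$ has been multiplied on the right by the $\F$-measurable map $b_1^{-1}$.

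\textbf{Step 3: the distribution.}\quad A left-invariant probability measure on $G_x$ is Haar measure, so $g_{31}$ is now Haar over $\F$. So is $g_{32}=g_{31}g_{12}$, because $g_{12}$ is an $\F$-measurable section. Since $\Z\subseteq\W\subseteq\F$, both are Haar over $\W$.

By Lemma~\ref{lem:ind}, $\I_1$ and $\I_2$ are relatively independent over $\A_3$. As $\A_2\subseteq\I_1$ and $\A_1\subseteq\I_2$, they remain so over $\W$. Now $g_{32}$ is $\I_1$-measurable and $g_{31}$ is $\I_2$-measurable, so their joint law given $\W$ is $m_{G_\bullet}\otimes m_{G_\bullet}$. It follows that every $g_{ij}$ is Haar over $\W$.

\textbf{Step 4: ergodicity.}\quad Let $\alpha_i:X\to A_i$ be the factor map. By Step~3 and~\eqref{eq:coc}, the map $(\alpha_i,g_{ij})$ carries $(X,\mu,T_i)$ onto the skew product on $A_i\ltimes G_\bullet$ defined by $\sigma_i$. Let $\phi$ be a bounded invariant function of that skew product. Then $\phi(\alpha_i,g_{ij})$ is invariant under $T_i$ and $T_k$, so it is measurable with respect to $\A_j\subseteq\W$. Therefore
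\[\phi(\alpha_i,g_{ij})=\E\big(\phi(\alpha_i,g_{ij})\,\big|\,\W\big)=\int\phi(\alpha_i,g)\dd m_{G_\bullet}(g),\]
and $\phi$ depends only on its first argument. \qed

\section{Construction of a generating triangle}\label{sec:con}

\subsection{A spectral decomposition}

\begin{dfn}[Matched pairs]
A \textbf{matched pair} consists of a $\Z$-measurable function $d:X\to\{0,1,2,\dots\}$ and measurable vector-valued maps $u,v$ with $u(x),v(x)\in\mathbb{R}^{d(x)}$, such that:
\begin{enumerate}
\item[(a)] $T_1u=u$ and $T_2v=v$;
\item[(b)] $T_3u=\rho u$ and $T_3v=\rho v$ for one $\A_3$-measurable map $\rho$ with values $\rho(x)$ in the orthogonal group $\mathrm{O}(d(x))$;
\item[(c)] if $a(x)\in\mathbb{R}^{d(x)}$ is bounded and $\A_3$-measurable, and either $a\cdot u=0$ or $a\cdot v=0$ almost everywhere, then $a=0$.
\end{enumerate}
\end{dfn}

\begin{lem}\label{lem:spec}
Every $f\in L^\infty(\V_3)$ is the weak limit in $L^2(\mu)$ of a sequence of inner products $u\cdot v$ of matched pairs.
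\end{lem}

\noindent\textbf{Proof}\quad Define a bounded operator
\[K:L^2(\I_2)\to L^2(\I_1),\qquad Kh:=\E_1(fh).\]
It commutes with $T_3$ and with multiplication by $L^\infty(\A_3)$, and hence so does $K^*K$. Fix $\eps>0$, let $P_\eps$ be the spectral projection of $K^*K$ for $(\eps,\infty)$, and let $\frM$ be its range. Then $\frM$ is a closed $T_3$-invariant $L^\infty(\A_3)$-module, and
\begin{equation}\label{eq:gap}
\|Kh\|_2^2\ge\eps\|h\|_2^2\quad(h\in\frM),\qquad\|K-KP_\eps\|\le\sqrt\eps.
\end{equation}

\textbf{Step 1: a finite basis.}\quad Take a maximal family of nonzero $v_n\in\frM$ such that $\E(v_mv_n|\A_3)=\delta_{mn}1_{B_n}$ for some sets $B_n\in\A_3$. It is countable, being orthogonal. We have
\begin{equation}\label{eq:exp}
P_\eps h=\sum_n\E(hv_n|\A_3)\,v_n\qquad(h\in L^2(\I_2)).
\end{equation}
Indeed, the difference $h'$ of the two sides lies in $\frM$ and has $\E(h'v_n|\A_3)=0$ for all $n$. If it were nonzero, we could add $h'/\E(h'^2|\A_3)^{1/2}$ to the family, reading $0/0$ as $0$.

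By Lemma~\ref{lem:ind} we also have $\E_1(v_mv_n)=\delta_{mn}1_{B_n}$. Put $u_n:=Kv_n=\E_1(fv_n)$, which vanishes off $B_n$. Bessel's inequality, conditionally on $\I_1$, gives $\sum_nu_n^2\le\E_1(f^2)$. With~\eqref{eq:gap} this yields
\begin{equation}\label{eq:bes}
\eps\sum_n\mu(B_n)\le\sum_n\|u_n\|_2^2\le\|f\|_2^2.
\end{equation}
So $d:=\sum_n1_{B_n}$ is finite almost everywhere. Relabel the $v_n$, and with them the $u_n$, on each of the countably many $\A_3$-measurable sets where $\{n:x\in B_n\}$ is constant, so that $B_n=\{d\ge n\}$. Let $u:=(u_1,\dots,u_d)$ and $v:=(v_1,\dots,v_d)$.

\textbf{Step 2: the pair is matched.}\quad Property (a) is clear. By~\eqref{eq:exp}, $T_3v_m=\sum_n\rho_{mn}v_n$ with $\A_3$-measurable coefficients. Since
\[\E(T_3v_m\,T_3v_{m'}|\A_3)=\delta_{mm'}1_{\{T_3d\ge m\}},\]
the $(T_3d)\times d$ matrix $\rho$ has orthonormal rows. Thus $T_3d\le d$, and equality holds because $T_3$ preserves $\mu$. So $d$ is $\Z$-measurable and $\rho$ is orthogonal. Applying $K$ to $T_3v=\rho v$ gives $T_3u=\rho u$, which proves (b). For $a$ as in (c), we have $a\cdot v\in\frM$ and $K(a\cdot v)=a\cdot u$. So (c) follows from
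\[\|a\cdot u\|_2^2\ge\eps\|a\cdot v\|_2^2=\eps\int|a|^2\dd\mu.\]

\textbf{Step 3: convergence.}\quad The series $f_\eps:=u\cdot v=\sum_nu_nv_n$ is orthogonal and $\|u_nv_n\|_2=\|u_n\|_2$, so $\|f_\eps\|_2\le\|f\|_2$ by~\eqref{eq:bes}. For $h\in L^\infty(\I_2)$, Lemma~\ref{lem:ind}, \eqref{eq:exp} and~\eqref{eq:gap} give
\[\E_1(f_\eps h)=\sum_nu_n\,\E(hv_n|\A_3)=KP_\eps h\longrightarrow Kh=\E_1(fh)\]
in $L^2$ as $\eps\to0$. Hence $\int f_\eps h'h\dd\mu\to\int fh'h\dd\mu$ for all $h'\in L^\infty(\I_1)$. The products $h'h$ span a dense subspace of $L^2(\I_1\vee\I_2)$, and this space contains $f$ and every $f_\eps$. So $f_\eps\to f$ weakly. \qed

\subsection{From vectors to frames}

We now use $T_2$ and $T_1$ to turn the two vectors of a matched pair into orthonormal frames. This produces coordinates in a group rather than in a homogeneous space.

\begin{prop}\label{prop:gen}
There is a generating triangle in a countable product of orthogonal groups.
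\end{prop}

\noindent\textbf{Proof}\quad Let $(u,v)$ be a matched pair. The span of the vectors $T_2^nu(x)$, $n\in\mathbb{Z}$, is invariant under $T_1$ and $T_2$. So the matrix of the projection onto its orthogonal complement is $\A_3$-measurable. Each column $a$ of this matrix satisfies $a\cdot u=0$, and so vanishes by (c). The span is therefore all of $\mathbb{R}^{d(x)}$.

Apply the Gram--Schmidt process pointwise to $u,T_2u,T_2^{-1}u,T_2^2u,\dots$, skipping vectors that depend on earlier ones. Let $p(x)\in\mathrm{O}(d(x))$ have the resulting basis as its columns. Then $p$ is measurable and $T_1$-invariant. Since $\rho$ is $T_2$-invariant, $T_3(T_2^nu)=\rho\,T_2^nu$ for every $n$. The process commutes with orthogonal maps, so $T_3p=\rho p$. In the same way, the vectors $T_1^nv$ give a $T_2$-invariant map $q$ with $q(x)\in\mathrm{O}(d(x))$ and $T_3q=\rho q$.

Consequently $p^{-1}q$ is $T_3$-invariant, and
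\[g_{32}:=p,\qquad g_{31}:=q,\qquad g_{21}:=p^{-1}q\]
define a triangle. Here we regard $\mathrm{O}(d(x))$ as a subgroup of $\prod_{r\ge0}\mathrm{O}(r)$, which is legitimate because $d$ is invariant. Moreover, $p^{-1}u$ is invariant under $T_1$ and $T_3$, and $q^{-1}v$ is invariant under $T_2$ and $T_3$. So both are $\W_3$-measurable, and
\[u\cdot v=(p^{-1}u)\cdot g_{21}(q^{-1}v)\]
is $(\W_3\vee g_{21})$-measurable.

Choose countably many bounded functions that are dense in $L^2(\V_3)$. Approximate each by Lemma~\ref{lem:spec}, and form the triangles of all the matched pairs that occur. Do the same for $\V_1$ and $\V_2$, permuting the indices. Together these countably many triangles form a single triangle $(g_{ij})$ in the product of their groups. The subspace $L^2(\W_k\vee g_{ij})$ of $L^2(\V_k)$ is closed, hence weakly closed, so it contains the chosen dense set. Thus $\W_k\vee g_{ij}=\V_k$. \qed

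\section{Applications}\label{sec:app}

\subsection{Joint distributions of isotropy factors}

\noindent\textbf{Proof of Theorem~\ref{thm:sym}}\quad Apply Proposition~\ref{prop:mac} to the triangle of Proposition~\ref{prop:gen}. The new triangle is still generating, which is (2). Part (1) is the definition of a triangle together with~\eqref{eq:coc}. Parts (3) and (4) are the conclusions of Proposition~\ref{prop:mac}. \qed

\noindent\textbf{Proof of Theorem~\ref{thm:main}}\quad The first assertion is Lemma~\ref{lem:ind}(2). For the second, use Theorem~\ref{thm:sym}. The section $g_{jk}$ is Haar over $\W$, and $\Z\subseteq\W_i\subseteq\W$, so it is Haar over $\W_i$. It therefore identifies $\V_i=\W_i\vee g_{jk}$ with $W_i\ltimes G_\bullet$. By (1), the action has the required form with
\[G_{i,\bullet}:=G_\bullet,\qquad\tau_{ij}:=\sigma_j,\qquad\tau_{ik}:=\sigma_k^{-1}.\]
Both cocycles are $\W_i$-measurable, the first is $T_k$-invariant, and the second is $T_j$-invariant. \qed

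\subsection{Characteristic factors}

\noindent\textbf{Proof of Theorem~\ref{thm:char}}\quad Let $R:=T_1T_2^{-1}$. Give $X^2$ the relatively independent self-joining $\tilde\mu$ of $\mu$ over $\C$, and let $\pi_1,\pi_2$ be the coordinate projections. Since $T_1$ and $T_2$ agree on $\C$, the commuting transformations
\[S_1:=\mathrm{id}\times R,\qquad S_2:=R^{-1}\times\mathrm{id},\qquad S_3:=T_1\times T_2\]
preserve $\tilde\mu$. For $i=1,2$, the projection $\pi_i$ intertwines $S_3$ with $T_i$, and $S_{3-i}S_3$ with $T_{3-i}$. We mark the factors of this system with tildes.

\textbf{Step 1: coordinates.}\quad The $S_1$-averages of $f_1\otimes f_2$ converge to $f_1\otimes\E(f_2|\C)$, which equals $(f_1\E(f_2|\C))\circ\pi_1$ almost everywhere. So $\tilde\I_1$ is generated by $\pi_1$, and similarly $\tilde\I_2$ is generated by $\pi_2$. It follows that, for $i=1,2$,
\[\tilde\A_3=\pi_i^{-1}\C,\qquad\tilde\A_{3-i}=\pi_i^{-1}\I_i,\qquad\tilde\W_i=\pi_i^{-1}(\I_i\vee\C),\]
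and that $\tilde\V_i=\pi_i^{-1}\Y_i$ for some factor $\Y_i\supseteq\I_i\vee\C$.

Apply Theorem~\ref{thm:sym} to $S_1,S_2,S_3$. The group data descend to the same invariant data $G_\bullet$ on $X$ through either projection, and we can write
\begin{gather*}
g_{32}=\gamma_1\circ\pi_1,\qquad g_{31}=\gamma_2\circ\pi_2,\qquad\sigma_3=\sigma\circ\pi_1=\sigma\circ\pi_2,\\
\sigma_2^{-1}=\tau_2\circ\pi_1,\qquad\sigma_1^{-1}=\tau_1\circ\pi_2.
\end{gather*}
Here $\sigma$ is $\C$-measurable and $\tau_i$ is $\I_{3-i}$-measurable. By parts (2) and (3), $\gamma_i$ is Haar over $\I_i\vee\C$ and $\Y_i=\I_i\vee\C\vee\gamma_i$. By part (1),
\[T_i\gamma_i=\sigma\gamma_i,\qquad T_{3-i}\gamma_i=\sigma\gamma_i\tau_{3-i}.\]
This is the required coordinatization. Finally, $S_3$ acts on $\tilde\A_3$ as $T_1$ acts on $\C$, and $S_i$ acts on $\tilde\A_i$ as $T_i$ acts on $\I_{3-i}$. So part (4) gives the ergodicity of $\sigma$ and of the right cocycles $\tau_i$.

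\textbf{Step 2: the pair is characteristic.}\quad By bilinearity, it suffices to show that~\eqref{eq:ave} tends to $0$ when $\E(f_1|\Y_1)=0$ or $\E(f_2|\Y_2)=0$. We use the usual van der Corput argument. Put $F_n:=(T_1^nf_1)(T_2^nf_2)$ and $f:=f_1\otimes f_2$. The mean ergodic theorem for $R$ gives
\[\frac1N\sum_{n=1}^N\langle F_{n+r},F_{n+r'}\rangle\longrightarrow\langle S_3^rf,S_3^{r'}f\rangle_{L^2(\tilde\mu)}.\]
So, for each $H\ge1$, shifting the index and applying the Cauchy--Schwarz inequality gives
\[\limsup_{N\to\infty}\Big\|\frac1N\sum_{n=1}^NF_n\Big\|_2^2\le\lim_{N\to\infty}\frac1N\sum_{n=1}^N\Big\|\frac1H\sum_{r=1}^HF_{n+r}\Big\|_2^2=\Big\|\frac1H\sum_{r=1}^HS_3^rf\Big\|_2^2.\]
As $H\to\infty$, the right side tends to $\int(f_1\circ\pi_1)(f_2\circ\pi_2)\,\E(f|\tilde\I_3)\dd\tilde\mu$. This integral is $0$ by Lemma~\ref{lem:ind}(2) applied to $S_1,S_2,S_3$. \qed

\section{Further questions}

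The spectral step uses the fact that $\I_1\vee\I_2$ is a relatively independent product of two factors. With four transformations one must decompose functions on a join of three isotropy factors instead. Theorem~\ref{thm:sym} describes that join, so it may be a starting point for the following case of a question from~\cite[Section 8]{Aus10}.

\begin{ques}
Can the joint distribution of four isotropy factors be described by finitely many group-valued functions, satisfying relations analogous to $g_{12}g_{23}g_{31}=1$?
\end{ques}

\parskip 0pt
\begin{thebibliography}{99}

\bibitem{Aus10} T.~Austin. Extensions of probability-preserving systems by measurably-varying homogeneous spaces and applications. \emph{Fund. Math.}, 210(2):133--206, 2010. arXiv:0905.0516.

\bibitem{CL84} J.-P. Conze and E.~Lesigne. Th\'eor\`emes ergodiques pour des mesures diagonales. \emph{Bull. Soc. Math. France}, 112(2):143--175, 1984.

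\bibitem{EJK} N.~Edeko, A.~Jamneshan and H.~Kreidler. A Peter--Weyl theorem for compact group bundles and the geometric representation of relatively ergodic compact extensions. arXiv:2302.13630.

\bibitem{FMW04} D.~Fisher, D.~W. Morris and K.~Whyte. Nonergodic actions, cocycles and superrigidity. \emph{New York J. Math.}, 10:249--269, 2004.

\bibitem{Fur77} H.~Furstenberg. Ergodic behavior of diagonal measures and a theorem of Szemer\'edi on arithmetic progressions. \emph{J. Analyse Math.}, 31:204--256, 1977.

\bibitem{Jam} A.~Jamneshan. An uncountable Furstenberg--Zimmer structure theory. arXiv:2103.17167.

\bibitem{JT} A.~Jamneshan and T.~Tao. An uncountable Mackey--Zimmer theorem. arXiv:2010.00574.

\bibitem{Kec95} A.~S. Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.

\bibitem{Mac66} G.~W. Mackey. Ergodic theory and virtual groups. \emph{Math. Ann.}, 166:187--207, 1966.

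\bibitem{Men91} M.~K. Mentzen. Ergodic properties of group extensions of dynamical systems with discrete spectra. \emph{Studia Math.}, 101(1):19--31, 1991.

\bibitem{Rud95} D.~J. Rudolph. Eigenfunctions of $T\times S$ and the Conze--Lesigne algebra. In \emph{Ergodic Theory and its Connections with Harmonic Analysis}, London Math. Soc. Lecture Note Ser. 205, pages 369--432. Cambridge Univ. Press, 1995.

\bibitem{Zim76} R.~J. Zimmer. Extensions of ergodic group actions. \emph{Illinois J. Math.}, 20(3):373--409, 1976.

\bibitem{Zim84} R.~J. Zimmer. \emph{Ergodic Theory and Semisimple Groups}. Birkh\"auser, 1984.

\end{thebibliography}

\end{document}
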